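\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{leftmargin=2.2em,topsep=0.3em,itemsep=0.1em,parsep=0.1em,label=\textup{(\roman*)}}

\DeclareMathOperator{\conv}{conv}
\newcommand{\FBound}{\max\{\lceil\frac n2-2\rceil,h-3\}}

\title{A Short Proof of the Connectivity Bounds\\ for Triangulation Flip Graphs in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in general position in the plane, $h$ of them extreme. Wagner and Welzl proved that the bistellar flip graph of $P$ is $(n-3)$-vertex connected, that the edge flip graph is $\FBound$-vertex connected, and that the vertex connectivity of the edge flip graph equals its minimum degree $\delta$ when $n$ is large.

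We give a short proof of all three statements, assuming only Lawson's theorem that the edge flip graph is connected. The proof needs neither the partial order of subdivisions nor the Coarsening Lemma on which the original argument for bistellar flips rests. In their place we show that the flips obstructed by a given flip never outnumber the flips that the triangulation has in excess of $n-3$.

For the edge flip graph we also obtain the explicit threshold $n\ge 91$ for $\delta$-vertex connectivity, and vertex connectivity at least $\delta-2$ for every $n$.
\end{abstract}

\section{Introduction}

Flips are the basic local moves between triangulations of a point set, and they turn the set of all triangulations into a graph. In the plane this graph is connected, by a theorem of Lawson \cite{L72} from 1972. Almost fifty years later, Wagner and Welzl \cite{WW22} found tight bounds on the number of triangulations one has to delete in order to disconnect it. Their proof, to our knowledge the only one so far, develops a structure theory of polyhedral subdivisions. Our aim is to show that the connectivity bounds can be had without that theory.

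We begin with the definitions.

\begin{definition}[full and partial triangulation]
Throughout, $P$ is a set of $n\ge3$ points in the plane, no three collinear, of which $h$ are extreme. A \emph{(partial) triangulation} of $P$ is a set $T$ of triangles with corners in $P$ that tile $\conv P$. It is \emph{full} if every point of $P$ is a vertex of $T$. Points that are not vertices are \emph{skipped}. Vertices and edges not on the boundary of $\conv P$ are \emph{inner}.
\end{definition}

We identify a triangle with the set of its three corners. By Euler's formula, a triangulation with $N$ vertices has $2N-2-h$ triangles and $3N-3-2h$ inner edges.

\begin{definition}[flips, flip graphs]
An inner edge is \emph{flippable} if its two triangles form a convex quadrilateral, and an \emph{edge flip} exchanges it for the other diagonal. An \emph{insertion} joins a skipped point to the corners of the triangle containing it. A \emph{removal} is the reverse operation, applied to an inner vertex of degree $3$.

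In the \emph{bistellar flip graph}, two partial triangulations are adjacent if they differ by one of these three operations. The \emph{edge flip graph} is its subgraph induced by the full triangulations.
\end{definition}

Apart from Euler's formula, the following is the only result we use without proof.

\begin{theorem}[\cite{L72}]\label{t:Lawson}
The edge flip graph of $P$ is connected.
\end{theorem}

Since insertions lead from any triangulation to a full one, the bistellar flip graph is connected as well.

\subsection{Results -- full triangulations}

Let $\delta$ denote the minimum degree of the edge flip graph, an obvious upper bound on its vertex connectivity. Hurtado, Noy \& Urrutia \cite{HNU99} showed $\delta\ge\lceil\frac n2-2\rceil$, and the refinement $\delta\ge\FBound$ appears in Hoffmann et al.\ \cite{HSSSTW13}. Here is the first theorem that we reprove.

\begin{theorem}[\cite{WW22}]\label{t:Full}
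\begin{enumerate}
\item If $n\ge91$, the edge flip graph of $P$ is $\delta$-vertex connected.
\item If $n\ge5$, the edge flip graph of $P$ is $\FBound$-vertex connected. For every $n$, some set of $n$ points has a full triangulation with only $\lceil\frac n2-2\rceil$ flippable edges, so the bound is tight.
\end{enumerate}
\end{theorem}

Wagner and Welzl state (i) with an unspecified threshold, and they ask whether a threshold is needed at all. Theorem~\ref{t:Small} shows that without one, the bound in (i) can fail by at most $2$.

\subsection{Results -- partial triangulations}

De Loera, Santos \& Urrutia \cite{LSU99} proved that every partial triangulation has at least $n-3$ flips. For the subfamily of regular triangulations, $(n-3)$-vertex connectivity follows from the secondary polytope \cite{GKZ94} and Balinski's Theorem \cite{B61}. The second theorem that we reprove covers all partial triangulations.

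\begin{theorem}[\cite{WW22}]\label{t:Part}
If $n\ge4$, the bistellar flip graph of $P$ is $(n-3)$-vertex connected. This is tight for every $P$.
\end{theorem}

\subsection{Approach}

We keep the local plan of \cite{WW22}. Two flips of a triangulation are compatible if they span a cycle of length $4$ or $5$. For $k$-vertex connectivity one shows that these cycles are disjoint where it matters, that incompatibility has no $4$-cycle, and that each flip is compatible with $k-1$ others. This plan and the notion of a locked edge are due to Wagner and Welzl. The proof becomes shorter in four places.

\begin{enumerate}[label=(\arabic*)]
\item \emph{Counting compatible bistellar flips.} This is the hardest step in \cite{WW22}. It is derived there from the Coarsening Lemma for partial subdivisions, whose proof combines an induction with a three-phase orientation procedure. We write the number of flips exactly as $n-3+\sum_q\sigma(q)$, with a surplus $\sigma(q)\ge0$ at each vertex $q$; this is the count behind the bound of \cite{LSU99}. The new observation is that a flip obstructs at most $\sigma(q)$ other flips at $q$, so the surpluses cancel.

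\item \emph{Disjointness of the cycles.} We use the standard description of a flip as a set of four points, see \cite{LRS10}. One parity argument then handles all kinds of flips at once, and replaces the analysis of intersections of subdivisions.

\item \emph{From local to global.} A direct count at one vertex of a minimal separator replaces Menger's Theorem and the two connectivity lemmas of \cite{WW22}. Pineda-Villavicencio \cite{PV20} starts from such a vertex in his proof of Balinski's Theorem.

\item \emph{The min-degree bound.} As in \cite{WW22}, we exploit pairs of flips far from a given location. Instead of constructing $\delta$ disjoint paths case by case, we count separator vertices on parallel copies of one path, in the spirit of connectivity arguments for Cartesian products \cite{S08}.
\end{enumerate}

The count in Lemma~\ref{l:Unlocked} is not new. It is the special case of the Unoriented Edges Lemma of \cite{WW22} that we need, and the method goes back to \cite{HNU99}. We include its proof. The further results of \cite{WW22}, on regular triangulations and on covering flip graphs by polytopes, are not treated here.

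\subsection{Paper organization}

Section~\ref{s:Graph} contains the graph-theoretic lemma, and Section~\ref{s:Flips} the facts on flips common to both flip graphs. Sections~\ref{s:MinDeg} and~\ref{s:Full} prove the two parts of Theorem~\ref{t:Full}. Section~\ref{s:Part} proves Theorem~\ref{t:Part} and can be read directly after Section~\ref{s:Flips}. We close with two by-products in Section~\ref{s:Discuss}.

\section{Graph Connectivity}\label{s:Graph}

\begin{definition}
A \emph{separator} of a graph $G$ is a vertex set $X$ such that $G-X$ is disconnected. $G$ is \emph{$k$-vertex connected} if it has more than $k$ vertices and no separator with fewer than $k$ vertices.
\end{definition}

If $G$ is connected and $X$ is an inclusion-minimal separator, then $X\neq\emptyset$, and each $T\in X$ has neighbors in two different components of $G-X$, because $G-(X\setminus\{T\})$ is connected.

\begin{lemma}[Separator Lemma]\label{l:Sep}
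Let $G$ be a connected graph of minimum degree at least $k\ge1$. Suppose that, for each vertex $T$, some pairs of neighbors of $T$ are declared \emph{partners}, so that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any two partners are joined by a path, their \emph{detour}, whose internal vertices are neither $T$ nor neighbors of $T$. Detours of different pairs have no internal vertex in common.
\item For any two neighbors of $T$, at most one further neighbor is a partner of neither.
\item Every neighbor of $T$ has at least $k-1$ partners.
\end{enumerate}
Then $G$ is $k$-vertex connected.
\end{lemma}

\begin{proof}
$G$ has more than $k$ vertices by the degree condition. Let $X$ be an inclusion-minimal separator and $T\in X$. Split the neighbors of $T$ outside $X$ into nonempty sets $A$ and $B$, with $|A|\le|B|$, that are not joined by any path in $G-X$. Choose $U\in A$ with the fewest partners in $B$. Every other $U'\in A$ has a partner in $B$. Otherwise neither $U$ nor $U'$ would have one, while $|B|\ge|A|\ge2$, contrary to (b).

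To each partner $W$ of $U$ we now assign a vertex of $X$.
\begin{enumerate}[label=--]
\item If $W\in X$, take $W$ itself.
\item If $W\in B$, take a vertex of $X$ on the detour from $U$ to $W$.
\item If $W\in A$, take a vertex of $X$ on the detour from $W$ to one of its partners in $B$.
\end{enumerate}
No detour is used twice. By (a), the assigned vertices are therefore distinct and different from $T$, and (c) gives $|X|\ge k$.
\end{proof}

\section{Interplay of Flips}\label{s:Flips}

In this section, $T$ is a partial triangulation of $P$.

\subsection{Flips as sets of four points}

For a set $x$ of four points of $P$, let $\partial x$ be the set of its four triples. The set $x$ has exactly two triangulations, and they partition $\partial x$: two against two if $x$ is in convex position, and one against three otherwise. We call $x$ a \emph{flip of $T$} if $T$ contains one of these two triangulations. Exchanging it for the other one gives
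\[
T[x]:=T\oplus\partial x ,
\]
where $\oplus$ is the symmetric difference. This is an insertion, an edge flip, or a removal, according to whether $|T\cap\partial x|$ is $1$, $2$, or $3$. So the flips of $T$ correspond bijectively to its neighbors in the bistellar flip graph.

The members of $T\cap\partial x$ are the \emph{triangles of $x$}; they tile $\conv x$. Any two of them share an edge, and we say that $x$ \emph{deletes} these shared edges. Thus an edge flip deletes one side of each of its triangles, and a removal deletes two. A flip is determined by any edge it deletes, being the union of the two triangles at that edge. In particular, \emph{no edge is deleted by two flips}.

Two distinct flips $x,y$ have at most one triangle in common. If they have one, we say that they \emph{overlap}, and then $|x\cup y|=5$. Otherwise $\conv x$ and $\conv y$ have disjoint interiors, and so $|x\cup y|\ge6$.

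\subsection{Compatible flips and their detours}

\begin{observation}\label{o:Five}
The bistellar flip graph of five points is a $5$-cycle.
\end{observation}

This well-known fact is checked by listing the triangulations. A convex pentagon has its five fans. For a quadrilateral $abcd$ with an inner point $p$, the cycle is: diagonal $ac$; diagonal $bd$; $bd$ with $p$ inserted; $p$ joined to all four corners; $ac$ with $p$ inserted. For a triangle with inner points $p,q$, it is: nothing inserted; $p$ inserted; $p$ and then $q$ inserted; $q$ and then $p$ inserted; $q$ inserted.

\begin{definition}[compatible]
Distinct flips $x,y$ of $T$ are \emph{compatible} if they do not overlap, or if they overlap and $T$ contains a partial triangulation of the five-point set $x\cup y$.
\end{definition}

An insertion $x$ is compatible with every other flip $y$. Indeed, if they overlap, then $\conv x\subseteq\conv y$, and the triangles of $y$ triangulate $x\cup y$.

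For compatible $x,y$ we define the \emph{detour} from $T[x]$ to $T[y]$ as follows. If $x,y$ do not overlap, they can be performed in either order, and the detour is $(T[x],\,T\oplus\partial x\oplus\partial y,\,T[y])$. If they overlap, keep the triangles outside $\conv(x\cup y)$ fixed, and run through the five triangulations of $x\cup y$ inside. By Observation~\ref{o:Five}, this gives a $5$-cycle through $T$, and \emph{$x$ and $y$ are the only flips of $T$ contained in $x\cup y$}. The detour is this cycle with $T$ omitted.

\begin{lemma}\label{l:Detour}
No internal vertex of a detour is $T$ or a neighbor of $T$, and the detours of different compatible pairs have no internal vertex in common.
\end{lemma}

\begin{proof}
For distinct four-point sets $z_1,\dots,z_j$ with $1\le j\le4$ we have
\begin{equation}\label{e:Parity}
\partial z_1\oplus\dots\oplus\partial z_j\ne\emptyset,
\end{equation}
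since each of $z_2,\dots,z_j$ contains at most one of the four triples of $z_1$.

An internal vertex $T'$ of the detour of $x,y$ is two steps from $T$ on a $4$- or $5$-cycle. Hence $T'=T\oplus\partial z\oplus\partial z'$ for distinct four-point sets $z,z'$ with $z\cup z'=x\cup y$, where $\{z,z'\}=\{x,y\}$ if $x,y$ do not overlap. By \eqref{e:Parity}, $T'$ is neither $T$ nor a neighbor of $T$, and $T'$ determines the pair $\{z,z'\}$. This pair in turn determines $\{x,y\}$. If $|z\cup z'|\ge6$, the two pairs are equal. If $|z\cup z'|=5$, then $x,y$ are the only flips of $T$ contained in $z\cup z'$.
\end{proof}

\subsection{Overlapping flips}

\begin{lemma}\label{l:Overlap}
Among the edge flips and removals of $T$, at most one overlaps two given ones.
\end{lemma}

\begin{proof}
Let $x\ne x'$ be given, and let a third flip $y$ share the triangle $t$ with $x$ and the triangle $t'$ with $x'$. It suffices to name an edge, depending only on $x$ and $x'$, that $y$ deletes.

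Suppose $x,x'$ do not overlap. Then $t\ne t'$, and $y$ deletes the common side of $t$ and $t'$. This edge lies in $\conv x\cap\conv x'$, which is contained in a line and so contains at most one edge.

Suppose $x,x'$ share a triangle $t_0$. If $t\ne t_0\ne t'$, then $t$ consists of a side of $t_0$ and the point in $x\setminus t_0$, and $t'$ consists of a side of $t_0$ and the point in $x'\setminus t_0$. As $|t\cup t'|\le4$, the two sides coincide, and we have three triangles of $T$ on one edge, which is impossible. So $t_0$ is a triangle of $y$. Each of $x$ and $x'$ deletes a side of $t_0$, and $y$ must delete the third.
\end{proof}

\subsection{Locked edges}

For an edge flip or removal $x$ of $T$, let $T-x$ be the plane graph obtained from $T$ by erasing the edges that $x$ deletes, together with the removed point if there is one. Its bounded faces are $\conv x$ and triangles, so all of them are convex.

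\begin{definition}[locked]
Let $S$ be $T$ or $T-x$. An inner edge $g$ of $S$ is \emph{locked at} its endpoint $q$ if the two angles of $S$ at $q$ on either side of $g$ sum to more than $\pi$. It is \emph{unlocked} if it is locked at neither endpoint.
\end{definition}

\begin{observation}\label{o:Lock}
\begin{enumerate}
\item Edges are locked only at inner vertices. At an inner vertex of degree $3$, all three edges are locked. At an inner vertex of larger degree, at most two edges are locked, and if two are, they are consecutive.
\item An inner edge of $T$ is locked at no more than one endpoint, and it is flippable iff it is unlocked.
\item If an edge of $T-x$ is locked at $q$ in $T$, then it is locked at $q$ in $T-x$.
\end{enumerate}
\end{observation}

For (i), recall that the angles at an inner vertex are less than $\pi$ and sum to $2\pi$. Nonconsecutive edges have disjoint pairs of adjacent angles, so they cannot both be locked; and if the degree is at least $4$, any three edges include two nonconsecutive ones. Item (ii) holds since a quadrilateral has at most one reflex angle, and (iii) holds since erasing edges only enlarges angles.

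\section{Min-Degree Bound for Full Triangulations}\label{s:MinDeg}

In this section and the next, $G$ is the edge flip graph, triangulations are full, and flips are edge flips.

\subsection{Separators that isolate no vertex}

\begin{lemma}\label{l:Copies}
Let $X$ be an inclusion-minimal separator of $G$ such that $G-X$ has no isolated vertex. Then $|X|\ge2\delta-44$.
\end{lemma}

\begin{proof}
Any $T\in X$ has neighbors $U,W$ in different components $A,B$ of $G-X$. As these neighbors are not isolated, there is a path
\[
\Pi=(U',U,T,W,W')\qquad\text{with }U',U\in A\text{ and }W,W'\in B .
\]
Call a flip of $T$ \emph{free} if both of its triangles belong to all five members of $\Pi$. Each of the four steps leading away from $T$ along $\Pi$ destroys two adjacent triangles, which have five edges in total. A flip that is not free deletes one of these at most $20$ edges. So the number $m$ of free flips is at least $\delta-20$.

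Applying a free flip $z$ to all members of $\Pi$ gives a path $\Pi[z]$ that is \emph{parallel} to $\Pi$, meaning that corresponding members are adjacent. If $z'$ is another free flip that does not overlap $z$, applying it to $\Pi[z]$ gives a path $\Pi[z,z']$ parallel to $\Pi[z]$. Among the edges deleted by free flips, a member of $\Pi$ lacks none, a member of $\Pi[z]$ lacks exactly that of $z$, and a member of $\Pi[z,z']$ lacks exactly those of $z$ and $z'$. Hence these paths are pairwise disjoint.

If a path meets both $A$ and $B$, then every path parallel to it meets $X$, for otherwise it would connect $A$ to $B$ in $G-X$. So each $\Pi[z]$ meets $X$. If each does so at least twice, then $|X|\ge2m$, and we are done.

Otherwise some $\Pi[z]$ has just one vertex in $X$. Then one of $U[z],U'[z]$ lies outside $X$ and hence in $A$. Likewise, one of $W[z],W'[z]$ lies in $B$. Thus every $\Pi[z,z']$ meets $X$. A flip overlapping $z$ deletes a side of the quadrilateral $\conv z$, so there are at least $m-5$ choices for $z'$. Counting $T$ as well, we get $|X|\ge1+m+(m-5)\ge2\delta-44$.
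\end{proof}

\subsection{Proof of Theorem~\ref{t:Full}(i)}

\begin{proof}
For $n\ge91$ we have $\delta\ge\lceil\frac n2-2\rceil\ge44$, by \cite{HNU99} or by Lemma~\ref{l:Unlocked} below. $G$ is connected and has more than $\delta$ vertices. Let $X$ be an inclusion-minimal separator. If $G-X$ has an isolated vertex, then $X$ contains all its neighbors, so $|X|\ge\delta$. Otherwise $|X|\ge2\delta-44\ge\delta$ by Lemma~\ref{l:Copies}.
\end{proof}

\section{\texorpdfstring{$\FBound$}{max\{n/2-2, h-3\}}-Bound for Full Triangulations}\label{s:Full}

\subsection{Counting unlocked edges}

\begin{lemma}\label{l:Unlocked}
Let $T$ be a full triangulation. Let either $S=T$ and $s=0$, or $S=T-x$ for an edge flip $x$ and $s=1$. Then $S$ has at least $\FBound-s$ unlocked inner edges.
\end{lemma}

\begin{proof}
Assign each locked edge of $S$ to one endpoint at which it is locked. Let $\lambda(q)$ be the number of edges assigned to the inner vertex $q$, and let $L=\sum_q\lambda(q)$. The number of unlocked inner edges is
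\[
r=3n-3-2h-s-L .
\]
Since $\lambda(q)\le3$, we have $L\le3(n-h)$, and so $r\ge h-3-s$.

Mark an angle at $q$ if both of its edges are assigned to $q$. By Observation~\ref{o:Lock}(i), there are three marks at $q$ if $\lambda(q)=3$, and there is one if $\lambda(q)=2$. In all cases there are at least $2\lambda(q)-3$. Adjacent corners of a face are never both marked, so a triangle has at most one mark and a quadrilateral at most two. The number of marks is thus at most the number of triangles of $T$:
\[
2L-3(n-h)\le2n-2-h .
\]
This gives $r\ge\frac n2-2-s$, and $r$ is an integer.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Full}(ii)}\label{s:ProofFull}

\begin{proof}
We apply the Separator Lemma with $k=\FBound$. The graph $G$ is connected, and it has minimum degree at least $k$ by Lemma~\ref{l:Unlocked} with $S=T$.

Declare $T[x]$ and $T[y]$ partners if the edge flips $x,y$ do not overlap, or if $\conv x\cup\conv y$ is a convex pentagon. Such flips are compatible, and their detour uses edge flips only. So (a) follows from Lemma~\ref{l:Detour}, and (b) from Lemma~\ref{l:Overlap}.

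For (c), let $g$ be one of the at least $k-1$ unlocked inner edges of $T-x$. By Observation~\ref{o:Lock}, $g$ is flippable in $T$. If its flip $y$ overlaps $x$, then $g$ is a side of $\conv x$, and the pentagon $\conv x\cup\conv y$ is convex because $g$ is unlocked in $T-x$. So $T[y]$ is a partner of $T[x]$ in either case.

For tightness (cf.\ \cite{HNU99}), triangulate a convex $h$-gon with $h=\lceil\frac n2\rceil+1$, and insert one point into each of $n-h\le h-2$ of its triangles. All new edges are locked, so only the $h-3=\lceil\frac n2-2\rceil$ diagonals can be flippable.
\end{proof}

\section{\texorpdfstring{$(n-3)$}{(n-3)}-Connectivity for Partial Triangulations}\label{s:Part}

We return to a partial triangulation $T$ and to all three kinds of flips.

\subsection{Surplus}

\begin{definition}[surplus]
For an inner vertex $q$ of $T$, let $\ell(q)$ be the number of edges locked at $q$ in $T$. If $q$ has degree at least $4$, its \emph{surplus} is $\sigma(q):=2-\ell(q)$. We write $\sigma(T)$ for the sum of all surpluses.
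\end{definition}

Surpluses are nonnegative by Observation~\ref{o:Lock}(i).

\begin{lemma}\label{l:Count}
$T$ has exactly $n-3+\sigma(T)$ flips.
\end{lemma}

\begin{proof}
If $T$ has $N$ vertices, it has $N-h$ inner vertices and $(N-3)+2(N-h)$ inner edges. By Observation~\ref{o:Lock}(ii), the number of edge flips is $N-3+\sum_q(2-\ell(q))$, summed over all inner vertices. A vertex of degree $3$ contributes $-1$ to this sum, but it also provides one removal. Finally, there are $n-N$ insertions.
\end{proof}

\subsection{Incompatible flips use up surplus}

\begin{lemma}\label{l:Conflict}
Let $x,y$ be incompatible flips of $T$. Then there are an inner vertex $q$ of degree at least $5$ in $T$, and an edge deleted by $y$, such that this edge is locked at $q$ in $T-x$ but not in $T$.
\end{lemma}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\begin{scope}
\coordinate[label=below:$q$] (q) at (0,0);
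\coordinate[label=left:$u$] (u) at (-1.3,-0.55);
\coordinate[label=above left:$a$] (a) at (-0.8,1.2);
\coordinate[label=above right:$b$] (b) at (0.8,1.2);
\coordinate[label=right:$v$] (v) at (1.3,-0.55);
\fill[black!12] (q)--(a)--(b)--cycle;
\draw (q)--(u)--(a)--(b)--(v)--cycle;
\draw[very thick] (q)--(a) (q)--(b);
\draw[dashed] (u)--(v);
\foreach \p in {q,u,a,b,v} \fill (\p) circle (1.5pt);
\end{scope}
\begin{scope}[xshift=4.8cm]
\coordinate[label=below:$q$] (q) at (0,0);
\coordinate[label=left:$u$] (u) at (-1.3,-0.55);
\coordinate[label=above:$a$] (a) at (0,1.6);
\coordinate (b) at (0.42,0.42);
\coordinate[label=right:$v$] (v) at (1.6,-0.55);
\fill[black!12] (q)--(a)--(b)--cycle;
\draw (q)--(u)--(a)--(v)--cycle;
\draw[very thick] (q)--(a) (q)--(b) (b)--(a) (b)--(v);
\draw[dashed] (u)--(v);
\node at (0.46,0.14) {$b$};
\foreach \p in {q,u,a,b,v} \fill (\p) circle (1.5pt);
\end{scope}
\end{tikzpicture}
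\caption{The edge flip $x$ of $qa$ overlaps the edge flip of $qb$ (left) or the removal of $b$ (right). Deleted edges are bold. If $q$ has degree $4$, the dashed edge is present.}
\label{f:Conflict}
\end{figure}

\begin{proof}
Neither flip is an insertion, and they share a triangle $t$. They delete disjoint sets of sides of $t$, so at least one of them is an edge flip. Therefore $R:=\conv x\cup\conv y$ arises from a convex polygon by attaching a triangle along a side, which is also a side of $t$. The polygon $R$ is tiled by triangles of $T$ with corners in $x\cup y$. Since $x,y$ are incompatible, $R$ is not convex. So it has a reflex corner $q$, necessarily a corner of $t$.

Each of the two flips deletes a side of $t$ at $q$, since otherwise the angle of $R$ at $q$ would be an angle of $\conv x$ or of $\conv y$. Write $t=qab$, where $x=\{q,u,a,b\}$ deletes $qa$ and $y=\{q,a,b,v\}$ deletes $qb$ (Fig.~\ref{f:Conflict}). The four edges $qu,qa,qb,qv$ are consecutive around $q$, and the three angles $\alpha,\beta,\gamma$ between them satisfy
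\[
\alpha+\beta<\pi,\qquad\beta+\gamma<\pi,\qquad\alpha+\beta+\gamma>\pi .
\]
Thus $q$ is an inner vertex, and $qb$ is locked at $q$ in $T-x$ but not in $T$.

It remains to exclude degree $4$. In that case $quv$ is a triangle of $T$; let $R'$ be its union with $R$. If $x$ removes $a$, or $y$ removes $b$, then $R'$ is the triangle $ubv$ or $uav$, respectively. Otherwise $R'$ is the quadrilateral $uabv$. Its angles at $a$ and $b$ are less than $\pi$, as $qa$ and $qb$ are flippable. The first two inequalities above show that $qv$ and $qu$ are locked at $q$. So they are not locked at $v$ and $u$, and the other two angles are less than $\pi$ as well. In every case $R'$ is convex. Hence $T$ contains a triangulation of $x\cup y$, a contradiction.
\end{proof}

\begin{lemma}\label{l:Many}
Every flip $x$ of $T$ is compatible with at least $n-4$ other flips.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:Count}, it suffices to show that at most $\sigma(T)$ flips are incompatible with $x$. This is clear if $x$ is an insertion. Otherwise, charge each such flip to a vertex $q$ given by Lemma~\ref{l:Conflict}.

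Since $q$ has degree at least $5$ in $T$, it is not removed by $x$. So $x$ deletes at most one edge at $q$, and this edge is not locked at $q$, because $\conv x$ is convex. In $T-x$, the vertex $q$ thus has degree at least $4$, and at most two edges are locked at $q$. These include the $\ell(q)$ edges locked at $q$ in $T$. They also include one further edge for each flip charged to $q$, and different flips give different edges. Hence at most $2-\ell(q)=\sigma(q)$ flips are charged to $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:Part}}

\begin{proof}
The bistellar flip graph is connected, and it has minimum degree at least $n-3$ by Lemma~\ref{l:Count}. Declare $T[x]$ and $T[y]$ partners if $x$ and $y$ are compatible. Condition (a) of the Separator Lemma is Lemma~\ref{l:Detour}. Condition (b) follows from Lemma~\ref{l:Overlap}, because incompatible flips overlap and are not insertions. Condition (c), for $k=n-3$, is Lemma~\ref{l:Many}. So the graph is $(n-3)$-vertex connected.

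A triangulation without inner vertices has $\sigma(T)=0$ and hence degree $n-3$, which shows tightness.
\end{proof}

\section{Discussion and Open Problems}\label{s:Discuss}

\subsection{The min-degree bound for small sets}

We do not settle the question of Wagner and Welzl whether Theorem~\ref{t:Full}(i) holds for all $n$. However, the possible gap is small.

\begin{theorem}\label{t:Small}
For every $P$, the vertex connectivity of the edge flip graph is at least $\delta-2$.
\end{theorem}

\begin{proof}
We may assume $\delta\ge3$. Let $x$ be an edge flip of a full triangulation $T$, and let $r$ be the number of unlocked inner edges of $S=T-x=T[x]-x$. An edge flippable in $T$ or in $T[x]$ is one of these $r$ edges, a diagonal of $\conv x$, or a side of $\conv x$ that is locked in $S$. A side locked in $S$ at a corner $q$ stays locked when we add the diagonal avoiding $q$. So it is flippable in at most one of $T$ and $T[x]$. Adding the degrees of $T$ and $T[x]$ gives $2\delta\le2(r+1)+4$, that is, $r\ge\delta-3$. The argument of Section~\ref{s:ProofFull} now applies with $k=\delta-2$.
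\end{proof}

\subsection{Minimum separators}

Lemma~\ref{l:Copies} says more than we needed. If $\delta\ge45$, and in particular if $n\ge93$, then $2\delta-44>\delta$. So every separator of the edge flip graph with $\delta$ vertices is the neighborhood of a single triangulation. We have not tried to optimize the constant $44$.

\subsection{General vs.\ special position}

If collinear points are allowed, bistellar flips can also be supported on three points, and every triangulation still has at least $n-3$ flips \cite{LSU99}. Our proof uses general position throughout. It would be interesting to know whether the surplus argument extends to this setting.

\end{document}
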